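# Travelling waves in electroconvection of nematics with arbitrary ionic content: The Hopf frequency and a Hopf criterion free of ionic parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the onset of ac-driven electroconvection in a planar nematic layer containing any number of diffusing ionic species. The calculation is of first order in the ionic rates and involves no Galerkin truncation. The Hopf frequency of the weak electrolyte model, tested on Phase 5 by Treiber, Éber, Buka, and Kramer [J. Phys. II France **7**, 649 (1997)], is contained as a special case. In general, the geometric mean of two mobilities is replaced by the standard deviation of the signed mobilities of all ions. A sum rule eliminates the ionic parameters from the Hopf condition. If recombination is negligible, the onset is oscillatory for every mixture whenever a voltage $U$, defined by the ohmic model alone, exceeds $k_BT/e$. For normal rolls between rigid plates we give $U$ and the Hopf frequency as explicit series and show that the criterion is sharp. For Phase 5, at a circular driving frequency equal to the charge-relaxation rate, it reads $\sigma_\perp d^2<7\times10^{-17}\,\Omega^{-1}$m, where $\sigma_\perp$ is the conductivity and $d$ the layer thickness. All three cells of the experiment satisfy it.

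## I. Introduction

A planarly aligned nematic layer develops convection rolls when the rms value $\bar V$ of an applied ac voltage exceeds a threshold $\bar V_c$. The standard model (SM), in which the nematic is an anisotropic ohmic conductor, accounts for the threshold and the wavevector in the conductive range of frequencies [1]. Its rolls are stationary, whereas thin and clean cells show travelling waves (TWs).

The weak electrolyte model (WEM) of Treiber and Kramer [2] traces the TWs to the drift of two ionic species with mobilities $\mu^\pm$ and recombination rate $r$. With diffusion neglected and one Galerkin mode per field, the Hopf frequency is

$$
\omega_H=\sqrt{\tilde\omega^2-r^2},\qquad
\tilde\omega=\pi C'\,\frac{\bar V_c^2\,\epsilon_\perp}{d^3(1+\omega'^2)}\sqrt{\frac{\mu^+\mu^-}{\gamma_1\sigma}} . \tag{1}
$$

Here $\sigma\equiv\sigma_\perp$, $\gamma_1$ is the rotational viscosity, and permittivities include the factor $\epsilon_0$. The number $C'$ is of order unity, and $\omega'$ is the driving frequency $\omega_0$ in units of the charge-relaxation rate of the roll mode.

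Equation (1) was tested on I52 [3]. Treiber, Éber, Buka, and Kramer [4] then found agreement within about 25% for three cells of Phase 5, fitting only $\sqrt{\mu^+\mu^-}=1.1\times10^{-10}\,\mathrm{m^2/(Vs)}$. Later work derived amplitude equations from the same two-ion model [5,6]. Extensions to flexoelectricity and to the dielectric regime have been called for [7].

Two gaps remain. The carriers in Phase 5 are unidentified impurities, and there is no reason why there should be only two. Moreover, the Hopf condition $\tilde\omega>r$ compares two quantities that are not known beforehand, so it does not predict whether a given cell shows TWs. Diffusion is contained in the basic equations of Ref. [2] but is dropped in the stability analysis leading to Eq. (1). We shall see that it cannot be neglected against a recombination rate as small as that inferred in Ref. [4].

In this work we admit any number of ions, keep diffusion, and retain the full dependence on time and on the transverse coordinate. There are three results.

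1. The Hopf frequency follows from Eq. (12) below. It shows that $\mu^+\mu^-$ is to be replaced by the variance of the signed mobilities, weighted with the transport numbers.
2. Without recombination, the condition $U>k_BT/e$, Eq. (17), implies an oscillatory onset for all mobilities, valences, and concentrations.
3. For normal rolls between rigid plates, all coefficients are given in closed form by Eq. (24), and the condition cannot be improved.

The dispersion relation is the leading order of a systematic expansion. Its consequences are derived without further approximation.

Section II defines the model, Section III derives the dispersion relation, and Section IV contains its predictions. Section V treats normal rolls. Section VI compares with the Phase 5 experiment, and Section VII concludes.

## II. The model

The layer fills $0<z<d$ and is aligned along $x$. The applied field $E(t)\hat{\mathbf z}$ has any periodic waveform that changes sign after half a period. Brackets $\langle\cdot\rangle$ denote the average over a period. The director $\mathbf n$ and the velocity $\mathbf v$ obey the SM equations without flexoelectricity.

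Species $i$ has charge $e_i=Z_ie$, equilibrium density $n_i$, local density $c_i$, and signed mobility $m_i$, which is negative for anions. Its flux relative to the fluid is

$$
(1+a\,\mathbf n\mathbf n)\cdot(m_ic_i\mathbf E-D_i\nabla c_i),\qquad D_i=V_T\,m_i/Z_i,\qquad V_T=k_BT/e .
$$

As in the WEM, all ions share the relative anisotropy $a=\sigma_a/\sigma$ and obey the Einstein relation. The conductivity is $\sigma=\sum e_in_im_i$. The transport numbers $p_i=e_in_im_i/\sigma$ are positive, and

$$
\sum_ip_i=1,\qquad \sum_i p_i/m_i=0 . \tag{2}
$$

The second relation expresses electroneutrality. We define

$$
\bar m=\sum_ip_im_i,\qquad s^2=\sum_ip_i(m_i-\bar m)^2 . \tag{3}
$$

Let $\rho_i$ be the perturbation of the charge density of species $i$, and $\rho=\sum\rho_i$. Let $\phi$ be the induced potential, $\psi=\partial_xn_z$, and $\Delta_a=\nabla^2+a\partial_x^2$. Linearization about the uniform state gives

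$$
\rho=-\epsilon_\perp\nabla^2\phi-\epsilon_a\partial_x^2\phi+\epsilon_aE\psi, \tag{4}
$$

$$
\partial_t\rho_i+p_i\sigma(aE\psi-\Delta_a\phi)+m_iE\,\partial_z\rho_i=D_i\Delta_a\rho_i-\sum_kR_{ik}\rho_k . \tag{5}
$$

The matrix $R$ describes the reactions. They conserve charge, so $\sum_iR_{ik}=0$.

We write $\rho_i=p_i\rho+y_i$. The vector $y$ lies in the space $\mathcal N=\{y:\sum y_i=0\}$ of neutral changes of composition. With the scalar product $(x,y)=\sum x_iy_i/p_i$, the map $(\Pi x)_i=x_i-p_i\sum_kx_k$ is the orthogonal projection onto $\mathcal N$.

Let $m$ and $D$ denote the diagonal matrices of the $m_i$ and $D_i$. Then $\mathcal D=\Pi D$ is symmetric and positive definite on $\mathcal N$. The vector $b_i=p_i(m_i-\bar m)$ lies in $\mathcal N$ and satisfies $(b,b)=s^2$. The conductivity perturbation carried by $y$ is $\chi=\sum m_iy_i=(b,y)$. Summing and projecting Eq. (5) yields

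$$
\partial_t\rho+\sigma(aE\psi-\Delta_a\phi)=-E\,\partial_z\chi-\bar mE\,\partial_z\rho+\Delta_a\sum_iD_i\rho_i, \tag{6}
$$

$$
\partial_ty+E\,\partial_z(b\rho+\Pi my)=\Delta_a(\mathcal Dy+\rho\,\Pi Dp)-R(y+p\rho). \tag{7}
$$

Equation (6) with zero right-hand side is the charge equation of the SM.

At the plates, the director is fixed and $\mathbf v=0$. Following Ref. [2], we assume that the charged layers at the electrodes are thin and leave the bulk uniform. Specifically, they transmit the ac current with $\phi=0$ and absorb no ions on average, so that the mean $z$ flux in Eq. (7) vanishes there. These conditions are part of the model.

## III. The dispersion relation at onset

We let $m_i$, $D_i$, and $R$ be proportional to a small parameter $\delta$, at fixed $\sigma$ and $p_i$. This scaling respects the Einstein relation. Physically, the ions drift only a small fraction of $d$ in one period, and the ionic rates are small compared with the SM relaxation rates. No relation among the SM time scales is needed.

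For $\delta=0$ we assume the usual conductive onset [1]. A simple real Floquet exponent passes through zero as $\varepsilon/\tau_0$, where $\varepsilon=\bar V^2/\bar V_c^2-1$ and $\tau_0>0$. All other SM modes with the same wavevector $(q_x,q_y)$ are damped. The rolls may be normal or oblique.

Let $\rho_0(z,t)$ be the charge density of the neutral mode. Let $\rho^\dagger$ be the charge component of the adjoint mode, normalized so that a small term $S$ on the right of Eq. (6) shifts the exponent by $\int\langle\rho^\dagger S\rangle dz$. Both functions can be taken real. Both change sign after half a period, which is the defining symmetry of the conductive regime.

At the plates, $\phi=\psi=0$, and the SM reduces to $\partial_t\rho_0=-\rho_0/\tau_q$ with $\tau_q=\epsilon_\perp/\sigma$. Periodicity then requires $\rho_0=0$ there. We expand

$$
f=\langle E\rho_0\rangle=\sum_{j\ge1}f_j\sin k_jz,\qquad 
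f^\dagger=\langle E\rho^\dagger\rangle=\sum_{j\ge1}f_j^\dagger\sin k_jz,\qquad k_j=j\pi/d .
$$

Now consider a Floquet solution with exponent $\lambda=O(\delta)$, for $\varepsilon=O(\delta)$. At zeroth order the SM fields form the neutral mode, and Eq. (7) shows that the periodic factor of $y$ is constant in time. At first order, periodicity requires the average of Eq. (7) to hold. Since $\langle E\rangle=\langle\rho_0\rangle=0$, this average is

$$
(\lambda+R-\mathcal D\Delta_a)\,y=-b\,\partial_zf .
$$

The flux condition $bf-\mathcal D\partial_zy=0$ becomes $\partial_zy=0$, because $f$ vanishes at the plates. A cosine series therefore solves the problem, and

$$
\partial_z\chi=\sum_jk_j^2\,g_j(\lambda)f_j\sin k_jz,\qquad 
g_j(\lambda)=\big(b,(\lambda+R+M_j\mathcal D)^{-1}b\big), \tag{8}
$$

where $M_j=(1+a)q_x^2+q_y^2+k_j^2$.

It remains to project the right-hand side of Eq. (6) on $\rho^\dagger$. There are four contributions.

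- The term with $\bar m$ contains three factors that change sign after half a period, so its average vanishes.
- The term $\Delta_a\sum D_iy_i$ is constant in time and drops out because $\langle\rho^\dagger\rangle=0$.
- The term $(\sum p_iD_i)\Delta_a\rho_0$ gives a real constant $\nu_D$, which only shifts the threshold.
- The term $-E\partial_z\chi$ gives $-\int f^\dagger\partial_z\chi\,dz$.

With $\nu=\varepsilon/\tau_0+\nu_D$, we obtain

$$
\lambda+G(\lambda)=\nu,\qquad G(\lambda)=\sum_jW_j\,g_j(\lambda),\qquad W_j=\tfrac12d\,k_j^2f_jf_j^\dagger . \tag{9}
$$

The weights $W_j$ depend only on the SM, while all ionic parameters are in the $g_j$. Since $f$ is smooth and vanishes at the plates, $f_j=O(j^{-3})$. Together with $f_j^\dagger=O(j^{-1})$, this gives $\sum|W_j|<\infty$. To the order considered, the weights may be evaluated at the critical wavevector of the SM.

## IV. Predictions for the Hopf bifurcation

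From now on $R$ acts on $\mathcal N$ as a single rate $r\ge0$. This holds for every binary electrolyte, where $\mathcal N$ is one-dimensional. With $r=0$, it holds for every mixture whose reactions are negligible.

Let $\mathcal D$ have eigenvalues $d_\alpha>0$, and let $b_\alpha$ be the components of $b$ in an orthonormal eigenbasis. Then $\sum b_\alpha^2=s^2$ and

$$
G(\lambda)=\sum_{j,\alpha}\frac{W_jb_\alpha^2}{\lambda+r_{j\alpha}},\qquad r_{j\alpha}=r+M_jd_\alpha . \tag{10}
$$

The type of bifurcation is governed by the number

$$
\mathcal H=-G'(0)=\sum_{j,\alpha}\frac{W_jb_\alpha^2}{r_{j\alpha}^2}. \tag{11}
$$

**If $\mathcal H>1$, the first instability is oscillatory, whatever the signs of the $W_j$.** Indeed, $G$ is bounded for $\mathrm{Re}\,\lambda\ge0$. Equation (9) therefore has no root in this half-plane for large negative $\nu$, and roots can enter only across the imaginary axis. The root $\lambda=0$ occurs only at $\nu=G(0)$.

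At that value of $\nu$, the function $\lambda+G(\lambda)-\nu$ starts from zero with slope $1-\mathcal H<0$ and tends to $+\infty$ along the real axis. It thus already has a positive root. Stability must have been lost at a smaller $\nu$, and hence at nonzero frequency.

**If all $W_j\ge0$, the condition $\mathcal H>1$ is also necessary, and $\omega_H$ is the unique positive solution of**

$$
\sum_{j,\alpha}\frac{W_jb_\alpha^2}{r_{j\alpha}^2+\omega_H^2}=1 . \tag{12}
$$

To see this, put $\lambda=i\omega_H\ne0$ in Eq. (9). The imaginary part is Eq. (12). Its left side decreases strictly from $\mathcal H$ to zero, so there is one positive solution for $\mathcal H>1$ and none otherwise. The real part gives the threshold,

$$
\nu_H=\sum_{j,\alpha}\frac{W_jb_\alpha^2\,r_{j\alpha}}{r_{j\alpha}^2+\omega_H^2}<G(0).
$$

The crossing is simple and transversal, since Eq. (12) implies

$$
\mathrm{Re}\,[1+G'(i\omega_H)]=2\omega_H^2\sum_{j,\alpha}\frac{W_jb_\alpha^2}{(r_{j\alpha}^2+\omega_H^2)^2}>0 .
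$$

For $\mathcal H\le1$, the only crossing is the stationary one at $\nu=G(0)$.

Equation (12) implies

$$
\omega_H^2\le\tilde\omega^2-\min r_{j\alpha}^2,\qquad \tilde\omega^2=s^2\sum_jW_j . \tag{13}
$$

Without diffusion the bound is an equality and has the form of Eq. (1). For two ions, $p_\pm=\mu^\pm/(\mu^++\mu^-)$ and $s^2=\mu^+\mu^-$. For weak damping, a mixture therefore acts like a binary electrolyte with $\sqrt{\mu^+\mu^-}$ replaced by $s$. A variance appears because a drift common to all carriers merely shifts the charge pattern back and forth, much as the mean velocity drops out of Taylor dispersion [8].

Let $\bar\mu^\pm$ be the mean mobilities of the cations and of the anions, weighted with $|e_i|n_i$. Then

$$
s^2\ge\bar\mu^+\bar\mu^- , \tag{14}
$$

with equality only if all ions of the same sign have the same mobility. To prove this, note that the two groups carry the transport numbers $\bar\mu^\pm/(\bar\mu^++\bar\mu^-)$. Their $p$-weighted mean speeds are $\overline{(\mu^\pm)^2}/\bar\mu^\pm\ge\bar\mu^\pm$. The variance between the two groups is thus at least $\bar\mu^+\bar\mu^-$, and the variance within each group adds to it.

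We now come to the main result. For $r=0$, Eq. (11) factorizes:

$$
\mathcal H=U^2\,(\mathcal D^{-1}b,\mathcal D^{-1}b),\qquad U^2=\sum_j\frac{W_j}{M_j^2}. \tag{15}
$$

The quantity $U$ is a voltage determined by the SM. The vector $\mathcal D^{-1}b$ has the components

$$
x_i=\frac{p_i(m_i-m_*)}{D_i},\qquad m_*=\frac{\sum Z_i^2n_im_i}{\sum Z_i^2n_i}.
$$

Indeed, $\Pi Dx=b$ for any constant $m_*$. Since $p_i/D_i\propto Z_i^2n_i$, the stated value makes $\sum x_i=0$. The Einstein relation now gives $(x,x)=\Xi/V_T^2$, where

$$
\Xi=\sum_ip_iZ_i^2\Big(1-\frac{m_*}{m_i}\Big)^2\ \ge\ \sum_ip_i\Big(1-\frac{m_*}{m_i}\Big)^2=1+m_*^2\sum_i\frac{p_i}{m_i^2}\ \ge\ 1 . \tag{16}
$$

The cross term has vanished by electroneutrality, Eq. (2). Hence $\mathcal H=\Xi U^2/V_T^2$ with $\Xi\ge1$, and **the onset is oscillatory for every non-reacting electrolyte if**

$$
\boxed{\,U>k_BT/e\,.} \tag{17}
$$

One has $\Xi=1$ exactly when all ions are univalent and $\bar\mu^+=\bar\mu^-$. If the weights are nonnegative, Eq. (17) is necessary as well as sufficient for all such mixtures, however many species they contain. The criterion is then sharp.

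For a univalent binary electrolyte, $\Xi=(\mu^++\mu^-)^2/(4\mu^+\mu^-)$, so unequal mobilities favour TWs. For nonnegative weights, recombination only lowers $\mathcal H$. The rolls are then stationary for every $r$ if $\Xi U^2\le V_T^2$.

## V. Normal rolls between rigid plates

We evaluate the weights for $q_y=0$ and $q_x=q$. We assume, as is done for Eq. (1), that $\tau_q$ and the driving period are short compared with the director relaxation time, so that the director follows the averaged forces.

Let $w=v_z$, $\eta_1=(\alpha_4+\alpha_5-\alpha_2)/2$, and $\eta_2=(\alpha_3+\alpha_4+\alpha_6)/2$. After elimination of the pressure and $v_x$, the torque and force balances of the SM [1] are

$$
\gamma_1\partial_t\psi+(\alpha_2\partial_x^2-\alpha_3\partial_z^2)w=(K_{33}\partial_x^2+K_{11}\partial_z^2)\psi+\epsilon_aE(E\psi-\partial_x^2\phi), \tag{18}
$$

$$
\hat Lw+(\alpha_2\partial_x^2-\alpha_3\partial_z^2)\partial_t\psi=-E\,\partial_x^2\rho . \tag{19}
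$$

Here $\hat L=\eta_1\partial_x^4+(\eta_1+\eta_2+\alpha_1)\partial_x^2\partial_z^2+\eta_2\partial_z^4$, and $w=\partial_zw=0$ at the plates.

Every operator except $\hat L$ is diagonal in the basis $\sin k_jz$. This permits the sine-series method familiar from classical stability problems [9]. For a treatment of the dc-driven SM with exact boundary conditions, see Ref. [10]. With $E=\sum_nE_ne^{in\omega_0t}$ and $Q_j=q^2+k_j^2$, define

$$
\begin{aligned}
&\epsilon_j=\epsilon_\perp Q_j+\epsilon_aq^2, &&\tau_j=\epsilon_j/(\sigma M_j),\\
&A_j=-\alpha_2q^2+\alpha_3k_j^2, &&K_j=K_{33}q^2+K_{11}k_j^2,\\
&X_j=\sum_n\frac{|E_n|^2\tau_j}{1+n^2\omega_0^2\tau_j^2}, &&Y_j=\sigma(a\epsilon_\perp-\epsilon_a)Q_jX_j/\epsilon_j,\\
&\beta_j=-\epsilon_aq^2/\epsilon_j, &&\kappa_j=K_j-\epsilon_a\epsilon_\perp\langle E^2\rangle Q_j/\epsilon_j,\\
&P_j=\kappa_j-\beta_jY_j, &&L_j=\eta_1q^4+(\eta_1+\eta_2+\alpha_1)q^2k_j^2+\eta_2k_j^4 .
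\end{aligned}
$$

Eliminate $\phi$ with Eq. (4), and keep the only ionic term of Eq. (6) that contributes to $G$. By Eq. (8), the $j$th sine coefficient of the charge obeys

$$
(\partial_t+\tau_j^{-1})\rho_j=-E\,[(Y_j/X_j)\psi_j+k_j^2g_jf_j].
$$

Its periodic solution gives $f_j=-\tilde Y_j\psi_j$, with $\tilde Y_j=Y_j/(1+k_j^2X_jg_j)$. The averages of Eqs. (18) and (19) are

$$
(\gamma_1\lambda+\kappa_j-\beta_j\tilde Y_j)\psi_j=-A_jw_j,\qquad (\hat Lw)_j=q^2f_j-\lambda A_j\psi_j .
$$

Together they give

$$
(\hat Lw)_j=\tilde B_jw_j,\qquad \tilde B_j=\frac{A_j(q^2\tilde Y_j+\lambda A_j)}{\gamma_1\lambda+\kappa_j-\beta_j\tilde Y_j}. \tag{20}
$$

At the SM threshold, $\tilde B_j$ equals $B_j=q^2A_jY_j/P_j$. The conductive mode is symmetric about the midplane, so only odd $j$ occur. Integration by parts gives $(\hat Lw)_j=L_jw_j+4\eta_2k_jw''(0)/d$. Hence, up to normalization,

$$
w_j=\frac{k_j}{L_j-B_j},\qquad \sum_{j\ \mathrm{odd}}\frac{k_j^2}{L_j-B_j}=0 . \tag{21}
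$$

The second equation is the no-slip condition $w'(0)=0$. Its lowest root, minimized over $q$, is $\bar V_c$.

Both $Y_j$ and $P_j-K_j$ are proportional to $\bar V^2$. Expanding Eq. (20) to first order therefore gives

$$
\tilde B_j-B_j=\frac{1}{P_j}\Big[\varepsilon B_jK_j-\lambda(\gamma_1B_j-A_j^2)-k_j^2X_j\kappa_jB_j\,g_j(\lambda)\Big]. \tag{22}
$$

The unperturbed problem is self-adjoint, so the solvability condition is $\sum w_j^2(\tilde B_j-B_j)=0$. This is Eq. (9), with

$$
\frac1{\tau_0}=\frac1N\sum_{j\ \mathrm{odd}}\frac{w_j^2B_jK_j}{P_j},\qquad N=\sum_{j\ \mathrm{odd}}\frac{w_j^2(\gamma_1B_j-A_j^2)}{P_j}, \tag{23}
$$

$$
W_j=\frac{k_j^2X_j\kappa_jB_jw_j^2}{NP_j}\quad(j\ \text{odd}),\qquad W_j=0\quad(j\ \text{even}). \tag{24}
$$

**The weights are nonnegative if $\epsilon_a\le0<a$ and $\alpha_2<0\le\alpha_3$,** as is the case for Phase 5. Under these conditions $A_j$, $X_j$, $Y_j$, and $\kappa_j$ are positive. From $X_j\le\langle E^2\rangle\tau_j$ and the identity $\epsilon_\perp M_j-q^2(a\epsilon_\perp-\epsilon_a)=\epsilon_j$, one finds

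$$
P_j\ge K_j+|\epsilon_a|\langle E^2\rangle Q_j/M_j>0 .
$$

Thus $B_j>0$. Since $\tau_0>0$, Eq. (23) gives $N>0$, and the claim follows from Eq. (24). All statements of Section IV therefore apply.

At fixed waveform and fixed $\omega_0\tau_q$, neither $\bar V_c$ nor $q_cd$ depends on $\sigma$ or $d$. Equation (24) then gives $W_j\propto\sigma^{-1}d^{-6}$. The law $\tilde\omega\propto\sigma^{-1/2}d^{-3}$ tested in Ref. [4] thus holds without truncation in $z$, for any waveform and any mixture.

Likewise $U^2\propto(\sigma d^2)^{-1}$, and Eq. (17) takes the form

$$
\sigma d^2<\Sigma(\omega_0\tau_q),\qquad \Sigma=\sigma d^2U^2/V_T^2 . \tag{25}
$$

The combination $\sigma d^2$ also controls the recombination-limited transition of Ref. [2]. There, however, the critical value depends on the mobilities and on a reaction constant, whereas $\Sigma$ contains only SM parameters and the temperature.

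As a check, keep only $j=1$ in Eqs. (23) and (24) and take a sinusoidal field. This gives Eq. (1) with $\omega'=\omega_0\tau_1$ and

$$
C'^2=\Big(\frac{\tau_1}{\tau_q}\Big)^2\,\frac{(a\epsilon_\perp-\epsilon_a)Q_1}{\epsilon_1}\;\frac{\gamma_1(q^2A_1+\beta_1B_1)}{\gamma_1B_1-A_1^2}.
$$

For $\alpha_3=0$, this is the prefactor of Ref. [2] as corrected in Ref. [4], with $\gamma_1q^4/B_1$ in place of the Galerkin integral $L_{nn}$.

## VI. Comparison between experiment and theory

Table I gives the values of the series for Phase 5 at two frequencies in the normal-roll range. The parameters are those of Ref. [4], listed in Appendix A together with intermediate values. The effective prefactor $C'$ lies within the interval $0.45$–$0.75$ quoted in Ref. [4].

**Table I.** Phase 5 at 30 °C, sinusoidal driving. Here $C'$ is defined by equating Eqs. (1) and (13).

| $\omega_0\tau_q$ | $q_cd/\pi$ | $\bar V_c$ (V) | $W_1/\sum W_j$ | $C'$ | $\Sigma$ ($10^{-17}\,\Omega^{-1}$m) |
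|---|---|---|---|---|---|
| 1 | 1.3 | 6.8 | 0.96 | 0.60 | 6.8 |
| 2 | 1.5 | 10.7 | 0.97 | 0.67 | 9.6 |

Table II applies these values to the three cells. In each of them, $U$ exceeds $V_T=26$ mV by more than a factor of three. Provided that reactions are slow, the observed TWs thus follow without any knowledge of the ions.

**Table II.** The cells of Ref. [4] at $\omega_0\tau_q=1$. The last three columns assume two univalent ions with $\mu^\pm=1.1\times10^{-10}\,\mathrm{m^2/(Vs)}$ and $r=0$. The column for $U$ needs no mobility.

| Cell | $d$ (μm) | $\sigma d^2$ ($10^{-18}\,\Omega^{-1}$m) | $U$ (mV) | $M_1\mathcal D$ (s$^{-1}$) | $\tilde\omega$ (s$^{-1}$) | $\omega_H$ (s$^{-1}$) |
|---|---|---|---|---|---|---|
| C | 23.5 | 3.9 | 109 | 0.20 | 0.85 | 0.82 |
| D | 13.4 | 2.3 | 141 | 0.61 | 3.4 | 3.3 |
| E | 27.5 | 6.1 | 87 | 0.15 | 0.50 | 0.47 |

The diffusive damping $M_1\mathcal D$ is comparable to, or larger than, the upper bound $0.2\ \mathrm s^{-1}$ that Ref. [4] obtained for $r$. It lowers $\omega_H$ by only a few per cent in these cells, so the agreement found there is preserved. It is decisive in thicker or more conductive cells. For $\Xi=1$ and $\omega_0\tau_q=1$, a 25 μm cell must become stationary near $\sigma=1.1\times10^{-7}\,(\Omega\mathrm m)^{-1}$, even without recombination.

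The expansion parameter $\tilde\omega\tau_0$ is about $0.1$ in the three cells and about $0.02$ at this transition. The ratio $\tau_q/\tau_0$ lies between $0.04$ and $0.11$ in Table II, and it is smaller at the transition.

The fitted mobility of Ref. [4] should be read as $s$. By Eq. (14), it is an upper bound on $\sqrt{\bar\mu^+\bar\mu^-}$, and it is sensitive to traces of fast ions. For example, let 1% of the ions of each sign in a symmetric electrolyte be four times as mobile as the rest. Then $s^2$ grows by the factor $(0.99+0.64)/(0.99+0.04)=1.58$, and $\tilde\omega$ by 26% at all driving frequencies and fixed $\sigma$. A small difference in purity could therefore produce the systematic excess of about 25% reported for cell C. The published data do not establish that this is its cause.

## VII. Conclusion

The Hopf frequency tested on Phase 5 is a special case of Eq. (12), which holds for any number of diffusing ions. This explains why a two-ion formula can describe a material with uncontrolled impurities. With diffusion included, the Hopf condition becomes the comparison of an SM voltage with $k_BT/e$, and no ionic parameter has to be fitted.

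The results have the following limits.

- They are of first order in $\delta$. They rest on thin electrode layers, on a common anisotropy of the mobilities, and on the Einstein relation. The last point matters quantitatively, since $\Sigma\propto V_T^{-2}$ and Ref. [2] quotes deviations of up to a factor of about three.
- For reaction networks with several rates, Eq. (9) holds, but we have not classified its roots.
- The closed form (24) loses accuracy near the crossover to dielectric rolls in thin cells. There, and for oblique rolls, the weights must be taken from Eq. (9), and only the sufficiency of Eq. (17) has been shown.
- Dielectric rolls and the nonlinear selection between travelling and standing waves are not treated.

We report no new measurements, and the predicted transition has still to be tested. A direct test would be to dope Phase 5 with a fully dissociated salt of nearly equal ionic mobilities. The TWs should disappear at the value of $\sigma d^2$ given in Table I, whichever such salt is used.

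## Appendix A: Material parameters and series for Phase 5 at 30 °C

From Ref. [4] we take $K_{11}=9.8$ pN, $K_{33}=12.7$ pN, $a=0.7$, $\epsilon_\perp=5.3\epsilon_0$, and $\epsilon_a=-0.184\epsilon_0$. In mPa s, the viscosities are $\alpha_1=-39$, $\alpha_2=-109.3$, $\alpha_3=1.5$, $\gamma_1=110.8$, $\eta_1=124.25$, and $\eta_2=16.45$. Of these, $\alpha_1$ was fitted in Ref. [4] to the Lifshitz point of the SM. The conductivities of cells C, D, and E are $7.0$, $13.0$, and $8.0$ in units of $10^{-9}\,(\Omega\mathrm m)^{-1}$.

We measure lengths in $d/\pi$, elastic constants in pN, and viscosities in mPa s. For $\omega_0\tau_q=1$, $q^2=1.7$, and $\bar V=6.83$ V, the first terms are as follows.

| $j$ | $M_j$ | $A_j$ | $L_j$ | $B_j$ | $P_j$ | $\kappa_j$ | $X_j/(\langle E^2\rangle\tau_q)$ |
|---|---|---|---|---|---|---|---|
| 1 | 3.89 | 187.3 | 548.4 | 656.2 | 37.5 | 39.2 | 0.465 |
| 3 | 11.89 | 199.3 | 3248 | 235 | 117.1 | 117.5 | 0.497 |
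| 5 | 27.89 | 223.3 | 14963 | 113 | 274 | 274 | 0.499 |

The terms $j\ge3$ of Eq. (21) add up to $9.28\times10^{-3}$, where those beyond $j=13$ have been replaced by an integral. They cancel the term $j=1$. For $q^2=1.5$ and $2.0$, the root lies higher, at $6.84$ V and $6.87$ V. With $w_j=j/(L_j-B_j)$, one finds $N=0.0862$. In physical units,

$$
\sum_jW_j=3.3\times10^{-10}\,\frac{\mathrm m^2}{\mathrm s}\;\frac{\pi^4\bar V_c^2\tau_q}{d^6},\qquad 
U^2=2.1\times10^{-11}\,\frac{\mathrm m^2}{\mathrm s}\;\frac{\bar V_c^2\tau_q}{d^2}.
$$

## References

[1] E. Bodenschatz, W. Zimmermann, and L. Kramer, J. Phys. France **49**, 1875 (1988).

[2] M. Treiber and L. Kramer, Mol. Cryst. Liq. Cryst. **261**, 311 (1995); arXiv:patt-sol/9409005.

[3] M. Dennin, M. Treiber, L. Kramer, G. Ahlers, and D. S. Cannell, Phys. Rev. Lett. **76**, 319 (1996).

[4] M. Treiber, N. Éber, Á. Buka, and L. Kramer, J. Phys. II France **7**, 649 (1997); arXiv:patt-sol/9701007.

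[5] M. Treiber and L. Kramer, Phys. Rev. E **58**, 1973 (1998).

[6] G. Dangelmayr and I. Oprea, Mol. Cryst. Liq. Cryst. **413**, 305 (2004).

[7] T. Tóth-Katona, N. Éber, Á. Buka, and A. Krekhov, Phys. Rev. E **78**, 036306 (2008); arXiv:0804.0515.

[8] G. I. Taylor, Proc. R. Soc. London A **219**, 186 (1953).

[9] S. Chandrasekhar, *Hydrodynamic and Hydromagnetic Stability* (Clarendon, Oxford, 1961).

[10] P. A. Penz and G. W. Ford, Phys. Rev. A **6**, 414 (1972).
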